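# Condensate Statistics in Isolated Bose Gases: A Uniform Law through the Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the microcanonical distribution of the number of condensed particles in an ideal Bose gas, with an error bound that is uniform below, at, and above the transition, and uniform in the shape of the trap. The approximating law is built from a weighted sum of independent exponential variables. No analytic continuation of the spectral Zeta function is needed. The result proves the pole criterion of Holthaus, Kalinowski, and Kirsten under Weyl's law alone. A second-order version shows that their formula for the difference between canonical and microcanonical fluctuations misses a leading-order term when the pole lies below 1; on a ring the true difference is larger by the factor 11/10. For harmonic traps with integer frequency ratios we determine the maximal fluctuation in both ensembles. In three dimensions the ratio of the maxima approaches its limit 0.391 only like $N^{-1/3}\ln N$, and it crosses over to 1 when the aspect ratio of a cigar-shaped trap reaches the order $N^{1/4}$.

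> *… analytically the canonical distribution is much more manageable than the microcanonical.*
>
> J. Willard Gibbs [1]

## I. Introduction

A cloud of trapped atoms is almost cut off from reservoirs of particles and heat. Its statistics is therefore microcanonical, and for the number $n_0$ of condensed atoms this makes a measurable difference [2]. Navez et al. [3] expressed the difference between the canonical and microcanonical variances of $n_0$ through the correlation between the energy and the number $N_{\rm ex}$ of excited particles, an instance of the Lebowitz–Percus–Verlet formula [4]. Holthaus, Kalinowski, and Kirsten [5] evaluated it for general traps with the Zeta function $Z(\beta,t)=\sum_{\nu\ge1}(\beta\varepsilon_\nu)^{-t}$ of the excited levels. If the rightmost pole lies at $t=p$, the two variances agree asymptotically for $p\le2$, and differ by a constant factor for $p>2$.

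That analysis has three limitations. It treats the condensate as an infinite reservoir, and so stops short of the transition, where the fluctuation is largest. It keeps the trap fixed while the temperature grows. And its thermodynamic passage between the ensembles comes without an error estimate.

Much has since been achieved in the canonical ensemble. The critical region was described by truncating the distribution of $N_{\rm ex}$ [6]. Chatterjee and Diaconis [7] proved limit laws below the transition for a fixed spectrum obeying Weyl's law, leaving the microcanonical case to future work. Deuchert and Li [8] added large deviations. The closest microcanonical theorems come from partition theory. They cover the one-dimensional oscillator [9], and other fixed integer spectra that are either explicit or subject to analytic conditions of Meinardus type [10–12]. Saddle-point methods reach further [13,14], but are not accompanied by error bounds. The most recent one, due to Augustynowicz et al. [15], gives numerical access to non-Gaussian statistics through the transition. These authors find that the ratio of the maximal fluctuations in the two ensembles, studied before in [2,16], converges extremely slowly.

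Is there one formula for the isolated gas that covers all these regimes, with a provable error? We show that there is. In contact with a heat bath, each excited level contributes an exponential variable to $N_{\rm ex}$, weighted with the r.m.s. fluctuation of its occupation. *Isolating the gas multiplies the weight of level $\nu$ by $1-b\beta\varepsilon_\nu$, with a single constant $b$.* The finite particle number then truncates and tilts the resulting law.

Section II makes this statement precise, and Section III proves it. Section IV goes one order further and corrects the difference formula of [3,5]. Section V treats the maximal fluctuation in harmonic traps, and Section VI concludes. Three appendices contain the technical estimates.

## II. Microcanonical description of ideal Bose–Einstein condensates

Let the single-particle energies be $0=\varepsilon_0<\varepsilon_1\le\varepsilon_2\le\dots$, with $\Theta(\beta)=\sum_{\nu\ge1}e^{-\beta\varepsilon_\nu}$ finite for all $\beta>0$. Sums over $\nu$ always omit the ground state. Write $H=\sum\varepsilon_\nu n_\nu$. The microcanonical ensemble gives equal weight to all $N$-particle Fock states in a *shell* $E-\Delta<H\le E$. If $E$ and all levels are multiples of a quantum $\varepsilon_*$, we also consider the *sharp* ensemble $H=E$. We denote the probability of $n_0=k$ by $p_{mc}(k)$.

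We use the conditioning device of Khinchin and Fristedt [17]. For $\beta=1/(k_BT)$ and $\alpha\ge0$, let the $n_\nu$ with $\nu\ge1$ be independent geometric variables, with ratios $q_\nu$ and variances $v_\nu$ given by

$$y_\nu=\beta\varepsilon_\nu,\qquad q_\nu=e^{-y_\nu-\alpha},\qquad v_\nu=\frac{q_\nu}{(1-q_\nu)^2}. \tag{1}$$

Brackets without a subscript refer to this system of oscillators. A configuration has weight proportional to $e^{-\beta H-\alpha N_{\rm ex}}$. With $U=\beta(H-E)$ we therefore have, exactly,

$$p_{mc}(k)\;\propto\; e^{-\alpha k}\,\big\langle g(U)\,\mathbf 1\{N_{\rm ex}=N-k\}\big\rangle,\qquad k\ge0. \tag{2}$$

Here $g(u)=e^u\,\mathbf 1\{-\beta\Delta<u\le0\}$ for a shell, and $g(u)=\mathbf 1\{u=0\}$ in the sharp case. Define

$$m=\langle N_{\rm ex}\rangle,\quad \sigma^2=\sum v_\nu,\quad B=\sum y_\nu v_\nu,\quad C=\sum y_\nu^2v_\nu,\quad L=\sum q_\nu, \tag{3}$$

$$b=\frac BC,\qquad d_\nu=1-by_\nu,\qquad s^2=\sum d_\nu^2v_\nu=\sigma^2-\frac{B^2}{C}. \tag{4}$$

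The large parameter will be $L$. For $\alpha=0$ it is the number of thermally accessible levels.

We fix $\beta$ and $\alpha$ by

$$\langle H\rangle=E,\qquad m\le N,\qquad \alpha\,(N-m)=0. \tag{5}$$

The solution exists and is unique. Indeed, along the curve $\langle H\rangle=E$ one has $dm/d\alpha=-s^2<0$. Also $m\to0$ as $\alpha\to\infty$, because $m\le E/\varepsilon_j+j/(e^\alpha-1)$ for every $j$.

The critical temperature $T_c$ is defined by $m=N$ at $\alpha=0$, and the subscript $c$ refers to this point. Above the critical energy we have $\alpha>0$, $T>T_c$, and

$$L\ge L_c,\qquad \sigma\le\sigma_c. \tag{6}$$

To see this, note that $\langle n_\nu\rangle-\langle n_\nu\rangle_c$ sums to zero and changes sign once, from negative to positive. The difference $q_\nu-q_{\nu,c}$ equals this quantity times a factor increasing in $\nu$. The difference $v_\nu-v_{\nu,c}$ equals it times a decreasing factor.

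We need three conditions at the temperature (5), with constants $K\ge2$ and $\Lambda\ge2$:

- **(H1)** $\Theta(\beta/2)\le K\,\Theta(\beta)$.
- **(H2)** $|\Theta(\beta-i\beta\tau)|\le(1-1/K)\,\Theta(\beta)$ for $1\le|\tau|\le\Lambda$.
- **(H3)** $\varepsilon_8\le K\varepsilon_1$.

In the sharp ensemble we require $\Lambda=\pi/(\beta\varepsilon_*)$. The accuracy is measured by

$$\eta=\frac1{\sqrt L}\quad\text{(sharp)},\qquad \eta=\frac1{\sqrt L}+\frac1{\Lambda(1-e^{-\beta\Delta})}\quad\text{(shell)}. \tag{7}$$

Except in statements about a fixed trap, the constant $c>0$ and the constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend on $K$ only.

These conditions are mild. Suppose a fixed trap obeys Weyl's law, $\#\{\nu:\varepsilon_\nu\le\varepsilon\}\sim A\varepsilon^p$ with $p>0$. Then $\Theta(\beta-i\beta\tau)\sim A\Gamma(p+1)(\beta-i\beta\tau)^{-p}$, locally uniformly in $\tau$. So $K$ can be kept fixed while $\Lambda\to\infty$. By (6), $\eta\to0$ whenever $N,E\to\infty$ at any relative rate, provided $\beta\Delta$ is bounded below. For harmonic traps in up to three dimensions, $K=16$ works for *all* frequencies once $\Theta\ge14$ (Appendix B).

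Now let $X_1,X_2,\dots$ be independent exponential variables of mean 1, and put

$$W=\sum w_\nu(X_\nu-1),\qquad w_\nu=d_\nu\sqrt{v_\nu}=\frac{1-b\beta\varepsilon_\nu}{2\sinh[(\beta\varepsilon_\nu+\alpha)/2]}. \tag{8}$$

This variable has variance $s^2$. It generalizes the series $\sum(X_\nu-1)/\varepsilon_\nu$ found in [7] for the canonical ensemble with $1\le p<2$. With $f$ the density of $W$, define

$$p_*(k)=\frac{e^{-\alpha k}f(N-m-k)}{\sum_{j\ge0}e^{-\alpha j}f(N-m-j)},\qquad \ell=1+\frac1{\alpha+1/\sigma}. \tag{9}$$

Our main result is the following. *There is $\eta_0(K)>0$ such that, if (H1)–(H3) hold, $\Lambda\le e^{\sqrt L}$, and $\eta\le\eta_0$, then for all $k\ge0$*

$$|p_{mc}(k)-p_*(k)|\;\lesssim\;\frac\eta\ell\,\exp\Big(-\alpha k-\frac{|N-m-k|}{8\sigma}\Big). \tag{10}$$

*The probability $p_*(k)$ obeys the same bound without the factor $\eta$. Both statements also hold in the canonical ensemble at temperature $T$, with $\eta=L^{-1/2}$, with $b$ replaced by zero in (8), with $\alpha$ fixed by the last two conditions in (5), and with no restriction on $\Lambda$.*

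In particular, the total variation distance between $p_{mc}$ and $p_*$ is $O(\eta)$, and

$$\langle\delta^2n_0\rangle_{mc}={\rm Var}(p_*)+O(\eta\ell^2)\;\lesssim\;\ell^2. \tag{11}$$

If $\alpha\sigma$ is bounded, the bounds (21) below allow us to replace the sums in ${\rm Var}(p_*)$ by integrals, at a cost $O(\sigma)=O(\eta\sigma^2)$. For $\alpha=0$ they also bound the effect of the truncation. Since $s\asymp\sigma$ by (14) below, we obtain

$$\langle\delta^2n_0\rangle_{mc}=\sigma^2(1-\rho^2)\big[1+O(\eta+e^{-(N-m)/9\sigma})\big],\qquad \rho^2=\frac{B^2}{C\sigma^2}. \tag{12}$$

The canonical variance obeys the same formula without the factor $1-\rho^2$.

For a fixed trap obeying Weyl's law with $p>2$, the sums $\sigma^2$, $B$, $C$ are asymptotic to $\Theta$ times $\zeta(p-1)$, $p\zeta(p)$, $p(p+1)\zeta(p+1)$, respectively. For $1<p\le2$ we have $B\asymp C\asymp\Theta$ and $\sigma^2/\Theta\to\infty$. For $p\le1$ we have $\sigma\asymp T$, $B\lesssim T\ln T$, and $C\asymp T^p$. Hence

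$$\rho^2\to\frac{p\,\zeta(p)^2}{(p+1)\zeta(p-1)\zeta(p+1)}\quad(p>2),\qquad \rho^2\to0\quad(p\le2). \tag{13}$$

Thus the pole criterion of [5] is a special case of (10).

## III. A Fourier approach to microcanonical statistics

We first compare the scales. Let "av" denote the average over levels with weights $q_\nu/L$, which do not depend on $\alpha$. Condition (H1) says that ${\rm av}(e^{y/2})\le K$. Condition (H2) at $\tau=1$ forces the variance of $y$ to be at least $2/K$. Moreover,

$$q_\nu\le v_\nu,\qquad y_\nu^2v_\nu\le\min\{1,\;q_\nu(1+y_\nu)^2\}.$$

It follows that $C\asymp L$, and that $\sum y_\nu^kv_\nu\lesssim L$ for each fixed $k\ge2$. Also $s^2\ge\sum q_\nu d_\nu^2\gtrsim b^2L$. Since $\sigma^2=s^2+b^2C$, we have

$$C\asymp L,\qquad s\asymp\sigma\ge\sqrt L,\qquad b\lesssim\sigma/\sqrt L. \tag{14}$$

The joint characteristic function of $N_{\rm ex}-m$ and $U$ is

$$\Phi(\theta,\tau)=\exp\sum\psi_\nu(\theta+\tau y_\nu),\qquad \psi_\nu(\xi)=\sum_{r\ge1}\frac{q_\nu^r}{r}\big(e^{ir\xi}-1-ir\xi\big). \tag{15}$$

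We compare this pair with $(W+bG,\,G)$, where $G$ is an independent centered Gaussian of variance $C$. Its characteristic function is

$$\Psi(\theta,\tau)=\exp\Big[\sum\chi(w_\nu\theta)-\tfrac12C(\tau+b\theta)^2\Big],\qquad \chi(z)=-\ln(1-iz)-iz, \tag{16}$$

and its density is $F(x,u)=f(x-bu)\,e^{-u^2/2C}/\sqrt{2\pi C}$.

Let $\tau$ be real, let $\theta=\theta'+i\theta''$ with $|\theta''|\le1/(8\sigma)$, and put $R=\sigma|\theta|+\sqrt L|\tau|$. Appendix A proves, for $L$ large, that

$$|\ln\Phi-\ln\Psi|\lesssim R^3/\sqrt L,\qquad |\Psi|\lesssim(1+R)^{-8}, \tag{17}$$

where the logarithms are the exponents in (15) and (16). It also proves, for $|\theta'|\le\pi$ and $|\tau|\le\Lambda$, that

$$|\Phi|\lesssim e^{-cL\min(\tau^2,1)},\qquad |\Phi|\lesssim\Big(\frac{1+\sqrt L|\tau|}{1+\sigma|\theta'|}\Big)^8. \tag{18}$$

The first estimate in (17) is the essential one. It does not require $N_{\rm ex}$ to be close to Gaussian.

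Weighted geometric means of the two bounds (18) give

$$|\Phi|\lesssim\frac1{(1+R)^{6}}\quad(|\tau|\le1),\qquad |\Phi|\lesssim\frac{\Lambda^2Le^{-cL}}{(1+\sigma|\theta'|)^2}\quad(1\le|\tau|\le\Lambda). \tag{19}$$

For an integer $j$ put $x=j-m$ and

$$F_\Lambda(x,u)=\frac1{4\pi^2}\int_{-\pi}^{\pi}d\theta\int_{-\Lambda}^{\Lambda}d\tau\;\Phi(\theta,\tau)\,e^{-i\theta x-i\tau u}.$$

The integrand is periodic in $\theta$, so we may shift the contour to $\theta''=-{\rm sgn}(x)/(8\sigma)$. This produces a factor $e^{-|x|/8\sigma}$. We make the same shift in the Fourier integral for $F$.

In the rectangle $|\theta'|\le\pi$, $|\tau|\le1$ we have

$$|\Phi-\Psi|\le|\ln\Phi-\ln\Psi|\,\max(|\Phi|,|\Psi|)\lesssim L^{-1/2}(1+R)^{-3},$$

whose integral is $O(1/\sigma L)$. Outside the rectangle $R\ge\sqrt L$. There the integral of $|\Psi|$ is $O(1/\sigma L)$ by (17), and so is that of $|\Phi|$, by (19) and $\Lambda\le e^{\sqrt L}$. Hence, for all real $u$,

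$$|F_\Lambda(x,u)-F(x,u)|\lesssim\frac{e^{-|x|/8\sigma}}{\sigma L}. \tag{20}$$

The Fourier integral for $F$, and its derivatives, give in the same way

$$F+\sqrt L\,|\partial_uF|\lesssim\frac{e^{-|x|/8\sigma}}{\sigma\sqrt L},\qquad f(x)+\sigma|f'(x)|\lesssim\frac{e^{-|x|/8\sigma}}{\sigma}. \tag{21}$$

In the sharp ensemble the expectation in (2), with $j=N-k$, is exactly $\beta\varepsilon_*F_\Lambda(x,0)$.

For a shell we use Selberg's functions [18]. The indicator of any bounded interval has a majorant and a minorant whose Fourier transforms are supported in $[-\Lambda,\Lambda]$, each at $L^1$-distance $2\pi/\Lambda$ from it. The level sets $\{g>h\}$, $0<h<1$, are bounded intervals. Integrating over $h$ gives functions $g_-\le g\le g_+$ with the same two properties, and

$$\big\langle g_\pm(U)\,\mathbf 1\{N_{\rm ex}=j\}\big\rangle=\int g_\pm(u)F_\Lambda(x,u)\,du.$$

On the right we replace $F_\Lambda$ by $F$ using (20). We then replace $g_\pm$ by $g$, and $F(x,u)$ by $F(x,0)$, using (21) and $\int|u|g\le\int g=1-e^{-\beta\Delta}$.

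In both ensembles we conclude that $p_{mc}(k)\propto e^{-\alpha k}Q(N-k)$, where for all integers $j$

$$|Q(j)-f(j-m)|\lesssim\frac\eta\sigma\,e^{-|j-m|/8\sigma}. \tag{22}$$

It remains to normalize. The density $f$ is log-concave, so $f(0)\ge1/(8s)$ (Appendix C). By (21), $f\gtrsim1/\sigma$ on an interval $[-c\sigma,0]$. By (5), either $\alpha=0$ and $N\ge m$, or $N=m$. In both cases the denominator in (9) is $\gtrsim\ell/\sigma$, while

$$\sum_{k\ge0}e^{-\alpha k-|N-m-k|/8\sigma}\lesssim\ell.$$

So the normalizing constants of $p_{mc}$ and $p_*$ agree up to a factor $1+O(\eta)$, and (10) follows from (21) and (22).

In the canonical ensemble, (2) holds with $g=1$. We set $\tau=b=0$ and integrate over $\theta$ alone. The same estimates then give (22) with $\eta=L^{-1/2}$, and the normalization is unchanged. This completes the proof.

## IV. The difference between canonical and microcanonical fluctuations

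In our notation, the formula of [3,5] for the difference of the two variances is $B^2/C$. When $\rho$ is small, this may be hidden by the error in (12), so we go one order further. Saddle-point corrections of this kind were computed for the one-dimensional oscillator in [14].

Consider the sharp ensemble under the hypotheses of (10), with $\alpha=0$ and $N-m\ge14\,\sigma\ln L$. As in [5], we compare with the canonical ensemble at the temperature given by $\langle H\rangle=E$. By (21) and (22), dropping the constraint $N_{\rm ex}\le N$ changes either variance by $O(\sigma^2L^{-3/2})$. We thus need the variance of

$$Y=N_{\rm ex}-m-bU=\sum d_\nu\,(n_\nu-\langle n_\nu\rangle)$$

conditioned on $U=0$. For $j+k\ge2$, the joint cumulants of $Y$ and $U$ are

$$\kappa_{jk}=\sum_\nu d_\nu^{\,j}\,y_\nu^k\sum_{r\ge1}r^{j+k-1}q_\nu^r. \tag{23}$$

In particular $\kappa_{20}=s^2$, $\kappa_{11}=0$, and $\kappa_{02}=C$. The inner sum is $\lesssim q_\nu(1-q_\nu)^{-j-k}$, and $y_\nu/(1-q_\nu)\le1+y_\nu$. Hence, even with $|d_\nu|$ in place of $d_\nu$, the sum (23) is $O(L)$ for $j=0$ and $O(\sigma^2)$ for $j=2$. For $j=1$ it is $O(\sigma\sqrt L)$, by the Cauchy–Schwarz inequality.

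These absolute sums also bound the corresponding derivatives of $\mathcal G(z,\tau)=\ln\langle e^{zY+i\tau U}\rangle$ at $z=0$, for all real $\tau$. Taylor's formula gives, at $z=0$,

$$\mathcal G_z=-\tfrac12\kappa_{12}\tau^2+O(\sigma\sqrt L|\tau|^3),\qquad \mathcal G_{zz}=s^2+i\kappa_{21}\tau-\tfrac12\kappa_{22}\tau^2+O(\sigma^2|\tau|^3).$$

Let $[\,\cdot\,]$ be the normalized integral over $|\tau|\le\Lambda$ with weight $\Phi(0,\tau)$. The first two conditional moments of $Y$ are $[\mathcal G_z]$ and $[\mathcal G_{zz}+\mathcal G_z^2]$. The range $|\tau|>L^{-1/3}$ is negligible by (18). In the remaining range,

$$\Phi(0,\tau)=e^{-C\tau^2/2}\big(1-\tfrac i6\kappa_{03}\tau^3+O(L\tau^4+L^2\tau^6)\big).$$

Therefore

$$[i\tau]=\frac{\kappa_{03}}{2C^2}+O(L^{-3/2}),\qquad [\tau^2]=\frac1C+O(L^{-2}),\qquad [\tau^4]=\frac3{C^2}+O(L^{-3}),$$

and a remainder $O(|\tau|^n)$ contributes $O(L^{-n/2})$. The conditional mean of $Y$ is thus $-\kappa_{12}/2C+O(\sigma/L)$. Subtracting its square from the second moment, we arrive at

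$$\langle\delta^2n_0\rangle_{cn}-\langle\delta^2n_0\rangle_{mc}=\frac{B^2}{C}+\frac{\kappa_{22}}{2C}-\frac{\kappa_{21}\kappa_{03}+\kappa_{12}^2}{2C^2}+O(\sigma^2L^{-3/2}). \tag{24}$$

The additional terms are $O(\sigma^2/L)$. Suppose now that the trap is fixed and obeys Weyl's law. For $p\ge1$ one has $B/\sigma\to\infty$, so $B^2/C$ is indeed the leading term.

For $p<1$ the situation is different. Dominated convergence gives $B\sim Z(\beta,1)\asymp T$ and $\sigma^2\sim Z(\beta,2)\asymp T^2$. Since $b^2L=o(\sigma^2)$, we may replace $d_\nu$ by 1 in $\kappa_{21}$ and $\kappa_{22}$. The function $y^n\sum_rr^{n-1}e^{-ry}$ is bounded and tends to $(n-1)!$ as $y\to0$. Hence

$$\kappa_{21}\sim2\sigma^2,\qquad \kappa_{22}\sim6\sigma^2,\qquad \kappa_{12}=O(\sigma).$$

Weyl's law gives $\kappa_{0k}\sim Ap\,\Gamma(p+k)\zeta(p+1)\beta^{-p}$, so that $\kappa_{03}\sim(p+2)C$. Inserting these relations in (24), we find

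$$\langle\delta^2n_0\rangle_{cn}-\langle\delta^2n_0\rangle_{mc}\;\sim\;\frac{Z(\beta,1)^2+(1-p)\,Z(\beta,2)}{C}\qquad(p<1). \tag{25}$$

*The formula of [3,5] yields only the first of these two terms, which have the same order.*

A ring provides an example. Its levels are $\varepsilon_*\nu^2$ with $\nu\in\mathbb Z$, so $p=1/2$, and Appendix B verifies the hypotheses. The true difference exceeds $B^2/C$ by the factor

$$1+\frac{\zeta(4)}{4\,\zeta(2)^2}=\frac{11}{10}.$$

## V. Maximal fluctuations in isotropic and anisotropic harmonic traps

Consider the sharp ensemble in a harmonic trap of dimension at most three. Let the frequencies be integer multiples of the lowest one, $\omega_1$, and not larger than $N\omega_1$. They may depend on $N$. Put $\delta=\sigma_c/N$. We show that, *as $N\to\infty$, uniformly over these traps, $\delta\to0$ and*

$$\max_E\langle\delta^2n_0\rangle_{mc}=s_c^2\big[1+O(\delta\ln\delta^{-1})\big],\qquad \max_T\langle\delta^2n_0\rangle_{cn}=\sigma_c^2\big[1+O(\delta\ln\delta^{-1})\big]. \tag{26}$$

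Appendix B proves that $\delta\to0$. It also shows that at every energy either (10) applies or the variance is $O(1)$.

We collect some facts valid at $\alpha=0$. First, $T\,dm/dT=B\ge m$, so $m/T$ increases with $T$. Second, $N\le B_c\le\sigma_c\sqrt{C_c}$, so $L_c^{-1/2}\lesssim\delta$. Third, $\sigma/T$ increases with $T$. Finally, the representation $s^2=\min_\gamma\sum(1-\gamma\varepsilon_\nu)^2v_\nu$ gives

$$0\le T\,\frac{ds^2}{dT}=\kappa_{21}\lesssim s^2. \tag{27}$$

The same representation shows that $s^2$ decreases with $\alpha$ at fixed $T$.

**(i) Lower bound.** Take $T=T_c(1-9\delta\ln\delta^{-1})$. Rounding the energy down to a multiple of $\hbar\omega_1$ changes $\ln T$ by $O(1/L_c)$. Then $N-m\ge9\sigma\ln\delta^{-1}$. By (12) and (27), the variance is $s_c^2[1+O(\delta\ln\delta^{-1})]$.

**(ii) Upper bound for $\alpha=0$.** Truncation does not increase the variance of $W$ (Appendix C). So (11) bounds the variance by $s^2[1+O(L^{-1/2})]$. If $T/T_c$ is below a small constant, this is less than $s_c^2$, since $s\le\sigma\le\sigma_cT/T_c$. Otherwise $L\gtrsim L_c$ by (H1), and the bound is at most $s_c^2[1+O(\delta)]$.

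**(iii) Upper bound for $\alpha>0$.** If $\alpha\sigma_c$ exceeds a large constant $M$, then $\ell\le1+\sigma_c/M$, and (11) makes the variance smaller than $s_c^2$. If $\alpha\sigma_c\le M$, we use the convexity of $m$ in $(\beta,\alpha)$:

$$N=m\;\ge\; N-\alpha\sigma_c^2+(1-\beta/\beta_c)B_c.$$

This gives $1-\beta/\beta_c\le M\delta$, so $s^2\le s_c^2[1+O(\delta)]$ by (27). By (6), $\alpha\sigma\le M$ and $\eta\lesssim\delta$. The density proportional to $e^{-\alpha k}f(-k)$ on $k\ge0$ has variance at most $s^2$ (Appendix C). Hence (11) again bounds the variance by $s_c^2[1+O(\delta)]$.

The same three steps with $b=0$ treat the canonical ensemble. This proves (26). The ratio of the two maxima is consequently

$$S=1-\rho_c^2+O(\delta\ln\delta^{-1}). \tag{28}$$

We evaluate this first for a fixed three-dimensional trap, where $\delta\asymp N^{-1/2}$. Let $\Omega$ be the geometric mean of the frequencies, and $\bar T=k_BT/\hbar\Omega$. Near $t=2$ write

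$$\sum\Big(\frac{\hbar\Omega}{\varepsilon_\nu}\Big)^t=\frac{z_{-1}}{t-2}+z_0+O(t-2),\qquad z_{-1}=\frac{\omega_1+\omega_2+\omega_3}{2\Omega}.$$

The two rightmost poles of the Mellin–Barnes integrals of [5] give

$$\sigma^2=\zeta(2)\bar T^3+\big[z_{-1}(\ln\bar T+1)+z_0\big]\bar T^2+\dots,$$

$$B=3\zeta(3)\bar T^3+2z_{-1}\zeta(2)\bar T^2+\dots,\qquad C=12\zeta(4)\bar T^3+6z_{-1}\zeta(3)\bar T^2+\dots,$$

with remainders $O(\bar T\ln\bar T)$. Moreover $\bar T_c=\bar T_0+O(1)$, where $\bar T_0=(N/\zeta(3))^{1/3}$. Setting $\rho_0^2=3\zeta(3)^2/[4\zeta(2)\zeta(4)]$, we obtain

$$S=1-\rho_0^2+\frac{\rho_0^2}{\zeta(2)\bar T_0}\Big[z_0+z_{-1}\Big(\ln\bar T_0+1-\frac{4\zeta(2)^2}{3\zeta(3)}+\frac{\zeta(2)\zeta(3)}{2\zeta(4)}\Big)\Big]+O\Big(\frac{\ln N}{\sqrt N}\Big). \tag{29}$$

For the isotropic trap, $z_{-1}=3/2$ and $z_0=\zeta(2)+3\gamma/2-1/4$, with Euler's constant $\gamma$. With rounded coefficients,

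$$S=0.3913+\frac{0.1967\,\ln N+0.2113}{N^{1/3}}+O\Big(\frac{\ln N}{\sqrt N}\Big).$$

The expansions of $\sigma^2$, $B$, and $C$ are routine. What (26) adds is that the true maxima follow them, with an error smaller than both correction terms. This establishes the rate of the slow convergence reported in [15].

Now let the trap vary with $N$. Take a cigar, $\omega_2=\omega_3=\lambda\omega_1$, and put $a=\beta\hbar\omega_1$, so that $\bar T^3=1/(\lambda^2a^3)$. The purely axial levels contribute $\zeta(2)a^{-2}[1+o(1)]$ to $\sigma^2$, but only $O(a^{-1}\ln a^{-1})$ to $m$, $B$, and $C$. The other levels have the partition function

$$\Theta_\perp(r\beta)=\frac{(1-e^{-r\lambda a})^{-2}-1}{1-e^{-ra}}\lesssim\frac{\bar T^3}{r^3}\qquad(r>0).$$

They contribute $\sum_{r\ge1}\Theta_\perp(r\beta)$ to $m$ and $\sum_{r\ge1}r\,\Theta_\perp(r\beta)$ to $\sigma^2$. Their contributions to $B$ and $C$ are analogous sums of derivatives, with terms $\lesssim\Theta_\perp(r\beta/2)$.

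If $\lambda\le\sqrt N$ and $\bar T\asymp N^{1/3}$, then $\lambda a\to0$, and $\Theta_\perp(r\beta)\sim\bar T^3/r^3$ for each $r$. Also $a^{-1}\ln a^{-1}=o(N)$. Dominated convergence gives $\bar T_c\sim\bar T_0$ and

$$B\sim3\zeta(3)\bar T^3,\qquad C\sim12\zeta(4)\bar T^3,\qquad \sigma^2\sim\zeta(2)\bar T^3\big(1+\lambda^{4/3}/\bar T\big).$$

If $\lambda>\sqrt N$, we use $\sigma^2\gtrsim a^{-2}$, $B\lesssim a^{-1}\ln a^{-1}+\bar T^3$, and $C\gtrsim L\gtrsim a^{-1}+\bar T^3$. Together with $L_c\le N$, they give $\rho_c^2\lesssim a\ln^2a+N^{1/3}\lambda^{-4/3}\to0$. Combining the two cases, we have, *uniformly in the integers $1\le\lambda\le N$,*

$$S=1-\frac{\rho_0^2}{1+\big(\zeta(3)\,\lambda^4/N\big)^{1/3}}+o(1). \tag{30}$$

For $N^{1/4}\ll\lambda\ll N$, all three level spacings are far below $k_BT_c$, and the rightmost pole of $Z(\beta,t)$ lies at $t=3$. Yet $S\to1$. So the description of anisotropy through $\Omega$ alone, given in [5] for moderate anisotropy, requires $\lambda\ll N^{1/4}$.

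## VI. Conclusions

Equation (10) gives the whole distribution of the condensate in an isolated ideal Bose gas. One formula, with one error bound, covers Gaussian and non-Gaussian traps, the critical region, and the normal phase. Because the bound is uniform in the spectrum, it also applies when the trap changes with the particle number.

This delimits the picture of [5]. The pole criterion is correct for every fixed trap obeying Weyl's law, with shells of width comparable to $k_BT$. The difference formula gives the leading term for $p\ge1$, but must be replaced by (25) for $p<1$. For a family of traps, the equivalence of the two variances is decided by the correlation coefficient $\rho$. As (30) shows, $\rho$ can vanish while the pole stays at $t=3$.

The constants in our error terms have not been computed, so the results do not certify an accuracy at a given $N$. Equations (24)–(30) have been proved for commensurate spectra only. Interactions are not addressed.

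## Appendix A: Estimates for the characteristic functions

We start with a single level and drop the index $\nu$. Put $x=y+\alpha$, so that $v^{-1/2}=2\sinh(x/2)$. Since $\sigma^2\ge\max(v,1)$,

$$|\theta''|\le\tfrac18\min(v^{-1/2},1)\le\tfrac14\min(x,1). \tag{A1}$$

For $|{\rm Im}\,\xi|\le1/(8\sigma)$, the second derivatives of $\psi(\xi)$ and $\chi(\sqrt v\,\xi)$ are $-P_1^{-2}$ and $-P_2^{-2}$, where

$$P_1=2\sinh\frac{x-i\xi}{2},\qquad P_2=v^{-1/2}-i\xi.$$

By (A1), $|P_1|\gtrsim v^{-1/2}$ and $|P_2|\gtrsim v^{-1/2}+|\xi|$. We claim that $|P_1^{-2}-P_2^{-2}|\lesssim v|\xi|$. This is clear for $|\xi|\ge1$. For $|\xi|\le1$, the difference $P_1-P_2$ vanishes at $\xi=0$, and its derivative has modulus

$$\Big|\cosh\frac{x-i\xi}2-1\Big|\lesssim|P_1|\lesssim v^{-1/2}+|\xi|.$$

So $|P_1-P_2|\lesssim|\xi||P_2|$, which proves the claim. Integrating twice from 0 gives $|\psi(\xi)-\chi(\sqrt v\,\xi)|\lesssim v|\xi|^3$. With $\xi_\nu=\theta+\tau y_\nu$, these errors add up to

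$$O(\sigma^2|\theta|^3+L|\tau|^3)=O(R^3/\sqrt L).$$

Next write $\sqrt{v_\nu}\,\xi_\nu=A_\nu+D_\nu$, with $A_\nu=w_\nu\theta$ and $D_\nu=\sqrt{v_\nu}\,y_\nu(\tau+b\theta)$. Both have imaginary part at most $1/8$ in modulus, because $s\le\sigma$ and $b\sqrt C\le\sigma$. From $\chi'(z)+z=-iz^2/(1-iz)$ we get

$$\big|\chi(A_\nu+D_\nu)-\chi(A_\nu)+A_\nu D_\nu+\tfrac12D_\nu^2\big|\lesssim|D_\nu|\,\big(|A_\nu|^2+|D_\nu|^2\big).$$

The choice $b=B/C$ makes $\sum A_\nu D_\nu=0$, and $\sum D_\nu^2=C(\tau+b\theta)^2$. Furthermore, $|D_\nu|\le|\tau+b\theta|\lesssim R/\sqrt L$ and $\sum(|A_\nu|^2+|D_\nu|^2)\lesssim R^2$. Summation proves the first part of (17).

We turn to (18). The imaginary part $\theta''$ extracts a factor $\Phi(i\theta'',0)=\exp O(\sigma^2\theta''^2)\lesssim1$, and replaces $q_\nu$ by $q_\nu e^{-\theta''}$. By (A1), this changes $q_\nu$ and $v_\nu$ only by bounded factors. With $\xi'_\nu=\theta'+\tau y_\nu$, we therefore have

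$$|\Phi|\lesssim\exp\big[-cL\,{\rm av}(1-\cos\xi')\big],\qquad |\Phi|\lesssim\prod\big[1+c\,v_\nu\sin^2(\xi'_\nu/2)\big]^{-1/2}. \tag{A2}$$

The first bound keeps only the terms $r=1$ in (15). The second uses the exact modulus of a geometric characteristic function.

For $1\le|\tau|\le\Lambda$, the average in (A2) is at least $1/K$ by (H2). For $0<|\tau|<1$, take $n=\lceil1/|\tau|\rceil$, so that $1\le n|\tau|\le2$. The inequality $1-\cos n\xi\le n^2(1-\cos\xi)$ then bounds the average below by $\tau^2/4K$. This proves the first part of (18).

For the second part, sort the indices $\nu$ into their eight residue classes modulo 8. Condition (H1) gives $y_1\le2\ln K$, so (H3) implies $v_8\gtrsim v_1$. As $v_\nu$ is nonincreasing, each class has $\sum v_\nu\ge\frac18\sum_{\nu\ge8}v_\nu\gtrsim\sigma^2$. By the triangle inequality,

$$\Big(\sum_{\rm class}v_\nu\sin^2(\xi'_\nu/2)\Big)^{1/2}\ge c\,\sigma|\theta'|-\sqrt C\,|\tau|.$$

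Each class therefore contributes a factor $\lesssim(1+\sqrt L|\tau|)/(1+\sigma|\theta'|)$ to the product in (A2). This completes the proof of (18).

In the same way,

$$|\Psi|\lesssim e^{-C(\tau+b\theta')^2/2}\prod\big(1+c\,w_\nu^2\theta'^2\big)^{-1/2}.$$

Since $R\lesssim1+\sigma|\theta'|+\sqrt C|\tau+b\theta'|$, the second part of (17) follows once we find eight disjoint sets of levels, each with $\sum w_\nu^2\gtrsim\sigma^2$. If $b\sqrt C/\sigma$ is below a small constant, the residue classes serve, by the triangle inequality. Otherwise we use $w_\nu^2\ge q_\nu d_\nu^2$. These numbers sum to $\gtrsim b^2L\gtrsim\sigma^2$, while each is $\lesssim1+b^2\lesssim\sigma^2/L$. For large $L$ they can be divided into eight such sets.

## Appendix B: Harmonic traps and the ring

For a harmonic trap of dimension at most three, let $Z_1=1+\Theta=\prod_i(1-e^{-\beta\hbar\omega_i})^{-1}$. Let $\omega_1$ be the lowest frequency and $a=\beta\hbar\omega_1$. Assume $\Theta\ge14$, which forces $a\le1$. Then $Z_1(\beta/2)\le8Z_1(\beta)$ and $\varepsilon_8\le8\varepsilon_1$. For $1\le|\tau|\le\pi/a$,

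$$\frac{|Z_1(\beta-i\beta\tau)|}{Z_1(\beta)}\le\frac{1-e^{-a}}{|1-e^{-a+ia\tau}|}=\Big(1+\frac{\sin^2(a\tau/2)}{\sinh^2(a/2)}\Big)^{-1/2}\le\frac34. \tag{B1}$$

Hence (H1)–(H3) hold with $K=16$ and $\Lambda=\pi/a$.

For the ring, (H1) and (H3) are immediate. With $a=\beta\varepsilon_*$ we have $Z_1\asymp a^{-1/2}$ and $Z_1^8=\sum_{n\ge0}r_8(n)e^{-an}$. Jacobi's eight-square formula gives, for $n\ge1$,

$$r_8(n)=16\sum_{d|n}(-1)^{n+d}d^3\ge16\,[2-\zeta(3)]\,n^3\ge\binom{n+3}3.$$

Thus $Z_1^8-(1-e^{-a})^{-4}$ has nonnegative coefficients. By the last inequality in (B1),

$$Z_1(\beta)^8-|Z_1(\beta-i\beta\tau)|^8\gtrsim a^{-4}\gtrsim Z_1(\beta)^8.$$

This proves (H2) with $\Lambda=\pi/a$, for small $a$.

Now consider the traps of Section V. At $\alpha=0$ we have $1/a\le(1-e^{-a})^{-1}\le L+1$, so $m\le L(L+1)$. In particular $L_c\gtrsim\sqrt N$. At $T_c$ the axial levels alone give $N\gtrsim a^{-1}\ln a^{-1}$, and $\sigma_c^2\le N(1+1/a)$. Hence $\delta^2\lesssim1/\ln N\to0$.

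For $\alpha=0$ we have $\Lambda\le\pi(L+1)$, so (10) applies once $L$ exceeds a constant. For smaller $L$, both $k_BT$ and $E$ are $O(\hbar\omega_1)$, and the variance is $O(1)$ in both ensembles.

For $\alpha>0$, (6) gives $L\gtrsim\sqrt N$, which suffices in the canonical ensemble. Also $\beta E\ge L\,{\rm av}(y)\ge L/K\ge1$. If $E\le N^7\hbar\omega_1$, then $\Lambda\le\pi N^7\le e^{\sqrt L}$ for large $N$, and (10) applies.

If $E>N^7\hbar\omega_1$, some particle has at least $N^5/3$ quanta in one direction. Starting from a state with $n_0\ge1$, transfer between 1 and $N^5/6$ of these quanta to a ground state particle. This produces $\gtrsim N^5$ distinct states of the same energy. Each state arises in at most $N^2$ ways, since the move is undone by merging the quanta of two particles. The probability of $n_0\ge1$ is therefore $O(N^{-3})$, and the variance is $O(1/N)$.

## Appendix C: Variances of log-concave distributions

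Log-concavity is preserved by convolution and by nondegenerate weak limits. So $V=-W$ has a log-concave density $\varphi$, with mean zero and variance $s^2$. We use three standard facts [19]: $\varphi(0)\ge1/(8s)$; ${\rm Prob}(V\ge0)\ge1/e$; and $\mathbb EJ^2\le2(\mathbb EJ)^2$ for every nonnegative variable $J$ with a log-concave density.

Differentiation gives

$$\frac d{dt}{\rm Var}(V\,|\,V\ge t)=\frac{\varphi(t)}{{\rm Prob}(V\ge t)}\Big[{\rm Var}(V\,|\,V\ge t)-\big(\mathbb E(V-t\,|\,V\ge t)\big)^2\Big].$$

This is nonpositive by the third fact. Hence truncation does not increase the variance.

Next let $J$ have a density proportional to $e^{-\alpha k}\varphi(k)$ on $k\ge0$. The third fact, the monotonicity of the tilt, and the second fact give in turn

$${\rm Var}\,J\le\tfrac12\,\mathbb EJ^2\le\tfrac12\,\mathbb E(V^2\,|\,V\ge0)\le\tfrac e2\,\mathbb EV_+^2,$$

where $V_+=\max(V,0)$. We bound the last moment by counting sign changes, a familiar device in moment comparisons [20].

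Let $\varphi_0$ be the density of $s(X_1-1)$. The difference $\varphi-\varphi_0$ is orthogonal to all quadratic polynomials, so it either vanishes or changes sign at least three times. It is nonnegative on $(-\infty,-s)$. On $(-s,\infty)$ the set where it is positive is an interval, since $\ln\varphi_0$ is linear there. In the nontrivial case its signs are therefore $+,-,+,-$, with changes at three points.

The function $x_+^2$ has a convex derivative. Its difference from its quadratic interpolant at these three points thus has the signs $-,+,-,+$. Consequently

$$\mathbb EV_+^2\le\int x_+^2\,\varphi_0(x)\,dx=\frac{2s^2}e,$$

and ${\rm Var}\,J\le s^2$.
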